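\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\pot}{$[\,U\,]$}
\newcommand{\T}{\mathcal T}
\newcommand{\Ab}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\large\scshape On the trace formulas and the Dubrovin equations}
\centerline{\large\scshape for operator pencils of arbitrary order}

\vskip 0.5cm
\noindent
A finite-gap Schr\"odinger operator is recovered from the zeros of its
$\Psi$-function. The zeros obey the Dubrovin equations (DE), their sum gives
the potential, and the Abel map straightens their motion [3]. How much of this
survives for a general spectral problem? Brezhnev [1] derived the DE for
third-order $\lambda$-pencils, observed that they still contain the potential,
and eliminated it in two examples. He asked which pencils allow a unique
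recovery of the potential from the zeros, and whether the result is an Abelian
function on the Jacobian. A general construction of a rational trace formula
was again noted as missing in [2]. We answer both questions for scalar pencils
of every order, with arbitrary poles in $\lambda$, assuming that the spectral
curve is irreducible and nonsingular in the sense explained below.
\begin{itemize}
\item The number of zeros is $g-\nu$, where $g$ is the genus and $\nu\ge0$ is
read off from the pencil. The Jacobi inversion problem ($\nu=0$) arises only
for pencils linear in $\lambda$ and for one family of the fourth order.
\item Once the growth of $\Psi$ at the poles of the pencil is prescribed, the
zeros always determine the potential. We obtain autonomous DE and a rational
trace formula.
\item With $x$ suitably normalised, the potential is an Abelian function if
and only if the WKB exponents of the pencil do not depend on $x$, and if and
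only if it is meromorphic in the whole $x$-plane. This always happens for
$\nu=0$, and never for $\nu>0$ if the Jacobian is simple.
\end{itemize}

The earlier results known to us concern particular families. The DE for the
Boussinesq hierarchy are in [4]. Gelfand--Dickey operators of any order, their
DE and their reconstruction from a divisor are treated in [5], and the Jacobi
problem on $(n,s)$-curves in [6]. Baker--Akhiezer functions and the rational
reductions of the KP hierarchy, which correspond to linear pencils, go back to
Krichever [7,\,8]; for matrix operators see [9]. Second-order pencils are known
to give nonlinear flows on subvarieties of Jacobians [10,\,11], and flows on
strata of trigonal Jacobians occur in rigid body dynamics [12]. We borrow the
residue test for linearity of a flow from Griffiths [13] and a recurrence for
divided differences from M\"uhlbach [14].

Let $K$ be the field of meromorphic functions on a disc in the $x$-plane. The
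disc is shrunk whenever convenient, and a prime or $\partial$ means $d/dx$.
Consider the pencil
\begin{equation}
L\Psi\equiv\Psi^{(n)}+u_2(\lambda;x)\,\Psi^{(n-2)}+\dots+u_n(\lambda;x)\,\Psi=0,
\qquad n\ge2,
\end{equation}
where the poles of $u_j\in K(\lambda)$ on the $\lambda$-sphere are independent
of $x$, and some $u_j$ depends on $\lambda$. We call it {\em finite-gap\/} if
there is an operator $M=\sum_{j<n}A_j\partial^j$, with coefficients of the same
kind, which acts on the solutions of (1) and has an irreducible characteristic
polynomial $W(\mu,\lambda)$. This polynomial does not depend on $x$. Let
$\Gamma$ be the compact Riemann surface of $W=0$ and $g$ its genus. The
{\em potential\/} \pot\ is the set of coefficients in the partial fraction
expansions of the $u_j$ and $A_j$. (In the setting of [1] the $A_j$ are
differential polynomials in the coefficients of $L$, and so add nothing.)

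Let $\Psi$ solve (1) and $M\Psi=\mu\Psi$. Put $h_j=\Psi^{(j)}/\Psi$ and
$\chi=h_1$, so that $h_{j+1}=h_j'+\chi h_j$. The vector $(h_0,\dots,h_{n-1})$
is a normalised eigenvector, for a simple eigenvalue, of a matrix over
$K(\lambda)$. Hence $h_j\in K(\Gamma)$. We mark the sheets by an index $i$ and
set
\begin{equation}
\Delta=\frac{\Wr(\Psi_1,\dots,\Psi_n)}{\Psi_1\cdots\Psi_n},
\qquad\text{so that}\qquad
\Delta^2\in K(\lambda),\quad \sum_i\chi_i=-\frac{\Delta'}{\Delta}.
\end{equation}
Outside finitely many values of $\lambda$, the function $\Psi$ can be chosen
locally holomorphic in $x$ and $P\in\Gamma$, with nonvanishing Wronskian. Its
zeros form a divisor
$$
D(x)=P_1+\dots+P_N,\qquad P_k=(\gamma_k,\mu_k),
$$
in which repetitions are allowed. Every $P_k$ moves, since
$\Psi(\,\cdot\,,P)\not\equiv0$, and we work on a disc where the $\gamma_k$
avoid the exceptional values. Thus $D$ is the moving part of the polar divisor
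of the eigenvector, and each $P_k$ contributes $-\gamma_k'/(\lambda-\gamma_k)$
to the principal parts of $\chi$. The function $\Delta$ has poles of total
order $N$ at the $\gamma_k$, and no other moving zeros or poles.

We begin with the behaviour at a fixed point $s$ of the sphere. Let
$t=\lambda-s$, or $t=1/\lambda$ if $s=\infty$. For a Puiseux series $y$ in $t$
over $K$, let $\deg y$ be the order of its pole, so that $\deg t=-1$. We write
$y=O(1)$ if $\deg y\le0$; note that always $y'/y=O(1)$. Let $q_i$ be the
principal part of $\chi_i$. These are the WKB exponents of (1), and
$\sum q_i=0$ by (2). Put $\rho_{ij}=\deg(q_i-q_j)$ if $q_i\ne q_j$, and
$\rho_{ij}=0$ otherwise. Let $\ell_i$ be the least common denominator of the
powers of $t$ in $q_i$, with $\ell_i=1$ if $q_i=0$.

Let $P$ lie over $s$, with ramification index $e_P$ and local parameter
$z=t^{1/e_P}$. Its sheets have a common $\ell$. They split into $\ell$ groups of
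$d=d_P=e_P/\ell$ sheets, and the sheets of a group are related by
$z\mapsto\varepsilon z$, $\varepsilon^d=1$, and share one exponent $q$. On a
group write
$$
\Psi=e^{\int q\,dx}\,y,\qquad
y=\exp\int(\chi-q)\,dx=\sum_{k=0}^{d-1}z^k\,y_{(k)},
$$
where $\deg y=0$ and the $y_{(k)}$ are power series in $z^d$. Replace the $d$
solutions of this group by $e^{\int q\,dx}y_{(k)}$. Doing so for all groups
gives a basis $Y_i=e^{\int q_i\,dx}y_i$ with $\deg y_i\le0$. The transition
determinant is a product of Vandermonde determinants, and
$$
\Wr(\Psi_1,\dots,\Psi_n)=\mathrm{const}\cdot t^{b_s/2}\,\Wr(Y_1,\dots,Y_n),
\qquad b_s=\sum_{P\text{ over }s}(d_P-1).
$$
For $J\subset\{1,\dots,n\}$ let $L_J$ be the monic operator of order $|J|$ that
annihilates $Y_j$ for $j\in J$. For $i\notin J$ put
$\eta_{i|J}=(L_JY_i)'/(L_JY_i)$. Then
\begin{equation}
L_{J\cup i}=(\partial-\eta_{i|J})L_J,\qquad
L_{J\cup i}Y_j=(\eta_{j|J}-\eta_{i|J})\,L_JY_j .
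\end{equation}
By induction $L_JY_i/Y_i$ is a Puiseux series, so $\eta_{i|J}=q_i+O(1)$.

In particular, $L$ is a product of factors $\partial-q_i+O(1)$. The largest
degree of the coefficients of an operator is additive under composition, because
the leading parts multiply in the domain $K[\partial]$. Therefore
\begin{equation}
\max\{0,\deg u_j\}=\sum_{q_i\ne0}\deg q_i .
\end{equation}
Thus some $\rho_{ij}$ is positive exactly when $s$ is a pole of the pencil.
Next, with $J_i=\{1,\dots,i-1\}$, formulas (3) give
$\Wr(Y)=\prod_iY_i\prod_{i<j}(\eta_{j|J_i}-\eta_{i|J_i})$. Each difference has
degree at most $\rho_{ij}$, whence
\begin{equation}
\delta_s:=\sum_{i<j}\rho_{ij}-\frac{b_s}2-\deg\Delta\ \ge\ 0 .
\end{equation}
If $\delta_s=0$, every factor has the largest possible degree. Since the
numbering of the $Y_i$ is arbitrary, we then have
\begin{equation}
\deg y_i=0,\qquad \deg(\eta_{i|J}-\eta_{j|J})=\rho_{ij}
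\quad\text{for all $J$ and all $i\ne j$ outside $J$}.
\end{equation}

We call the pencil {\em nonsingular\/} if $\delta=\sum_s\delta_s$ vanishes. This
is the usual smoothness assumption, extended to the poles. Indeed, suppose that
$s$ is not a pole of $L$ or $M$ and that $W=0$ is smooth over $s$. The powers of
$\mu$ are combinations of the $h_j$ with coefficients regular at $s$, so
$\Delta^2$ divides the discriminant of $W$. The discriminant has order $b_s$,
and hence $\delta_s=0$. At a pole where the $q_i$ are distinct, all $d_P=1$ and
(6) holds, so $\delta_s=0$ automatically.

Since $\Delta^2$ is rational, the sum of $\deg\Delta$ over all $s$ equals $-N$.
By the Riemann--Hurwitz formula,
$\sum_sb_s=2g+2n-2-\sum_s\sum_i(1-1/\ell_i)$. Summing (5), we obtain
\begin{equation}
N=g+\delta-\nu,\qquad \nu=\sum_s\kappa_s-(n-1),\qquad
\kappa_s=\sum_{i<j}\rho_{ij}+\frac12\sum_i\Big(1-\frac1{\ell_i}\Big).
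\end{equation}
The number $\nu$ is unchanged by three kinds of transformation:
\begin{enumerate}
\item a M\"obius transformation of $\lambda$;
\item a gauge $\Psi\mapsto e^{\int p\,dx}\Psi$, where $p\in K(\lambda)$ has
fixed poles (this may create a term with $\Psi^{(n-1)}$, and (4) remains valid);
\item a Liouville transformation $x\mapsto\tilde x$,
$\Psi\mapsto(\tilde x')^{(n-1)/2}\Psi$, which preserves the form (1) and divides
all exponents by $\tilde x'$.
\end{enumerate}

\medskip\noindent
{\bf Theorem A.} {\em One has $\nu\ge0$. Equality holds if and only if these
transformations bring the pencil to one of the forms
\begin{equation}
L_1\Psi=\lambda L_2\Psi,\qquad\quad
(\partial^2-\lambda)^2\Psi+v_1\Psi''+v_2\Psi'+(v_3\lambda+v_4)\Psi=0,
\end{equation}
where $L_1$ is monic of order $n$, $L_2\ne0$ has lower order, and $L_1,L_2,v_j$
do not depend on $\lambda$. Thus a nonsingular pencil has $N=g$ in these two
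cases and $N<g$ in all others.}

\medskip\noindent
{\em Proof.} We first show that $\kappa_s\ge n-1$ at every pole. Let $a/m$, in
lowest terms, be the largest degree of the $q_i$, and let $c_i$ be the
coefficient of $t^{-a/m}$ in $q_i$. The $c_i$ are not all equal, and their
collection is invariant under multiplication by $m$-th roots of unity. Each pair
with $c_i\ne c_j$ contributes $a/m$ to $\kappa_s$.

If $m=1$, there are at least $n-1$ such pairs. Equality $\kappa_s=n-1$ means
that $q_i=c_i/t$ and that all but one of the $c_i$ coincide.

If $m\ge2$, let $km$ of the $c_i$ be nonzero, and put $r=n-km$. A nonzero value
occurs at most $k$ times, and $\ell_i\ge m$ whenever $c_i\ne0$. Hence
$$
\kappa_s\ge\frac1m\Big(kmr+\frac{km(km-k)}2\Big)+\frac{k(m-1)}2
=n-1+(k-1)\Big(r+\frac{k(m-1)}2-1\Big).
$$
The last product is nonnegative. Equality $\kappa_s=n-1$ forces $a=1$, with
$\ell_i=m$ for $c_i\ne0$ and $\ell_i=1$ for $c_i=0$, so that $q_i=c_it^{-1/m}$.
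It also forces either $k=1$, or $n=4$, $m=2$ and $(c_i)=(c,c,-c,-c)$.

So $\nu\ge0$, and $\nu=0$ requires a single pole, which we move to $\infty$. If
$m=1$, remove the repeated exponent by a gauge. Then, as in the case $k=1$, the
right side of (4) equals $1$, and the pencil is linear. Conversely, for a linear
pencil (4) shows that, for some $m$, exactly $m$ exponents are nonzero and that
they are the conjugates of $c\lambda^{1/m}$. This gives $\kappa_\infty=n-1$.

In the remaining case a Liouville transformation makes the exponents
$\pm\zeta$, each taken twice, where $\zeta=\sqrt\lambda$. Multiplying out the
four factors of $L$ gives the second form in (8), apart from a possible term
$v\lambda\Psi'$. On substituting $\Psi=e^{\zeta x}y$ with $\deg y=0$, this term
alone contributes to the order $\zeta^3$, so $v=0$. Conversely, for the second
pencil (8) the operator $\zeta^{-2}e^{\mp\zeta x}Le^{\pm\zeta x}$ has bounded
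coefficients and tends to $4\partial^2+v_1+v_3$ as $\zeta\to\infty$. Comparing
this with the product of the four factors shows that each of $\pm\zeta$ is an
exponent twice. Hence $\kappa_\infty=3$. \hfill$\square$

\medskip
We turn to the recovery of the potential. Let $\T$ be the space of all systems
$p$ of principal parts on $\Gamma$, with constant coefficients and located over
the poles of $L$, such that at every pole
$$
\sum_ip_i=0,\qquad \deg(p_i-p_j)\le\rho_{ij}.
$$
It is finite-dimensional and records only the orders $\rho_{ij}$ attached to the
pairs of sheets. We call it the {\em type\/} of the pencil. The exponents form
an element $q=q(x)$ of $\T$. Everything that follows rests on the next
statement.

\medskip\noindent
{\bf Lemma.} {\em Let the pencil be nonsingular. Suppose that the moving poles
of $\varphi\in K(\Gamma)$ are bounded by $D$, and that its principal parts at
the fixed poles form an element $p\in\T\otimes K$. Then
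$\varphi=\alpha\chi+\beta$ with $\alpha,\beta\in K$.}

\medskip\noindent
{\em Proof.} Since $\Delta\ne0$, the $h_j$ with $j<n$ are a basis of $K(\Gamma)$
over $K(\lambda)$. So for $\varphi\ne0$ we have $\varphi\Psi=F\Psi$, where
$F=\sum_{j\le m}r_j\partial^j$, $r_j\in K(\lambda)$, $m<n$ and $r_m\ne0$. Away
from the exceptional values of $\lambda$ the functions $\varphi_i\Psi_i$ are
holomorphic and the Wronskian does not vanish. Hence the $r_j$ have no moving
poles.

Fix $s$. On each group of sheets, $F$, $q$ and $p$ are invariant under
$z\mapsto\varepsilon z$. Separating the powers of $z$ modulo $d$ in
$F\Psi=\varphi\Psi$, and using $\deg y_i=0$, we find
$$
FY_i=\hat\varphi_iY_i,\qquad \hat\varphi_i=p_i+O(1).
$$
For a set $I$ of indices let $F_I$ be the unique operator of order less than
$|I|$ with $F_IY_i=\hat\varphi_iY_i$ for $i\in I$. Let $c_I$ be its coefficient
of $\partial^{|I|-1}$; thus $c_{\{i\}}=\hat\varphi_i$. Clearly
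$F_{J\cup i}=F_J+c_{J\cup i}L_J$. Adjoining $i$ and $j$ to $J$ in the two
possible orders and using (3), we get the recurrence
\begin{equation}
c_{J\cup i\cup j}=\frac{c_{J\cup i}-c_{J\cup j}}{\eta_{i|J}-\eta_{j|J}} .
\end{equation}
By (6) the denominator has degree exactly $\rho_{ij}\ge0$. Since
$\deg(\hat\varphi_i-\hat\varphi_j)\le\rho_{ij}$, we have $\deg c_I\le0$ for
$|I|=2$. By induction, $\deg c_I\le-\rho_{ij}$ for $|I|\ge3$ and any distinct
$i,j\in I$.

Now $F=F_I$ and $r_m=c_I$ for {\em every\/} $I$ with $m+1$ elements. If $m\ge1$,
the rational function $r_m$ therefore has no poles, and so lies in $K$. If
$m\ge2$, take for $s$ a pole of the pencil and choose $I$ to contain a pair with
$\rho_{ij}>0$. Then $r_m$ vanishes at $s$, which is impossible. Hence
$\varphi=\alpha\chi+r_0$ with $\alpha\in K$. The principal part of $r_0$ at any
$s$ is the same on all sheets and has sum zero over them. So $r_0\in K$.
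\hfill$\square$

\medskip
From now on the pencil is nonsingular and $N\ge1$. Taking $p=0$ in the Lemma
shows that $D(x)$ is, for generic $x$, the only effective divisor in its class.
Fix a linear form $\vartheta$ on $\T$ with $\vartheta(q)\not\equiv0$, for
instance the leading coefficient at one point. A Liouville transformation makes
$\vartheta(q)=1$, and we then call the pencil {\em normalised}.

Write $\langle p,\omega\rangle=\sum\operatorname{res}p\,\omega$, and let
$\omega_1,\dots,\omega_g$ be a basis of holomorphic differentials. Consider the
linear system
\begin{equation}
\sum_{k=1}^Nw_k\,\frac{\omega_j}{d\lambda}(P_k)=\langle p,\omega_j\rangle
\quad(j=1,\dots,g),\qquad \vartheta(p)=1,
\end{equation}
for $w\in\C^N$ and $p\in\T$. If some $P_k$ coincide, $w$ is to be read as a
principal part along $D$, that is, as a tangent vector to $\Sym^N\Gamma$. The
left side is then the differential of the Abel map $\Ab$.

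The first $g$ equations are the residue conditions for the existence of a
function with the principal parts $-w_k/(\lambda-\gamma_k)$ and $p$. By the
Lemma their solutions over $K$ are the multiples of $(\gamma',q)$. Hence (10)
has exactly one solution for all $x$ outside a discrete set. Cramer's rule,
applied to $N+\dim\T$ independent rows, gives
\begin{equation}
\gamma_k'=R_k(P_1,\dots,P_N),\qquad
\mu_k'=-\frac{W_\lambda}{W_\mu}(P_k)\,R_k,\qquad q=R(P_1,\dots,P_N).
\end{equation}
These are the autonomous DE. The functions $R_k$ and $R$ are rational, being
ratios of minors built from $\Gamma$, $\T$ and $\vartheta$ alone.

Fix a generic point $P_*$, and let $\Omega_P$ be any differential of the third
kind with residues $1$ at $P$ and $-1$ at $P_*$. The residue theorem for
$\chi\,\Omega_P$ gives the central trace formula
\begin{equation}
\chi=\chi^0-\frac1n\Big(\frac{\Delta'}\Delta+\sum_i\chi_i^0\Big),\qquad
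\chi^0(P)=\sum_{k=1}^NR_k\,\frac{\Omega_P}{d\lambda}(P_k)
-\langle R,\Omega_P\rangle .
\end{equation}
Here $\chi^0=\chi-\chi(P_*)$, and the additive term is found from (2). It is
explicit: $\Delta$ does not change when a function of $x$ is added to $\chi$, so
it can be computed from $\chi^0$, with all derivatives taken by (11). The
potential is now obtained from the linear equations
\begin{equation}
h_n+u_2h_{n-2}+\dots+u_nh_0=0,\qquad \mu=A_0h_0+\dots+A_{n-1}h_{n-1},
\end{equation}
written on the $n$ sheets.

Let $K_D\subset K$ be the field of rational symmetric functions of
$P_1(x),\dots,P_N(x)$.

\medskip\noindent
{\bf Theorem B.} {\em The zeros of a normalised nonsingular pencil with $N\ge1$
obey\/ {\rm(11)}, and its potential is given by\/ {\rm(12), (13)}. The
differential field generated over $\C$ by\/ \pot\ is exactly $K_D$. Moreover,
among all pencils with the same curve and with exponents in $\T$:
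\begin{enumerate}
\item no other pencil has the same zeros $D(x)$ for all $x$;
\item no other normalised pencil has the same divisor $D(x_0)$, for any one
point $x_0$ outside a discrete set.
\end{enumerate}
The first assertion does not require normalisation.}

\medskip\noindent
{\em Proof.} The divisor $D$ is defined over $K_D$, and so are the linear
conditions of the Lemma. The function $\chi^0$ is the only solution of these
conditions with $\vartheta(p)=1$ that vanishes at $P_*$. Hence
$\chi^0\in K_D(\Gamma)$. Its principal part along $D$ gives the velocity of $D$,
so $K_D$ is closed under $\partial$. By (12) and (13), \pot\ lies in $K_D$.
Conversely, the eigenvector $(h_j)$, and hence $D$, is defined over any
differential field that contains $\C$ and \pot. This last step uses no
normalisation.

If a second pencil has the same $D(x)$, the Lemma gives
$\tilde\chi=\alpha\chi+\beta$. The residues at $P_1$ show that $\alpha=1$. Then
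$\tilde\Delta=\Delta$, and (2) gives $\beta=0$. By (13) the pencils coincide.
Finally, choose $x_0$ so that the minor used in Cramer's rule is nonzero at
$D(x_0)$. By the residue theorem, the velocity and the exponents of a second
normalised pencil also satisfy (10). So $\tilde D$ and $D$ solve the same
holomorphic system of differential equations on $\Sym^N\Gamma$ with the same
initial value, and $\tilde D=D$. \hfill$\square$

\medskip
It remains to decide when the potential is an Abelian function. We use two facts
about a holomorphic curve $f:\C\to B$ in an Abelian variety. By the
Bloch--Ochiai theorem [15], the Zariski closure of $f(\C)$ is a translate of an
Abelian subvariety. Next, suppose that $f(\C)$ is Zariski dense. Let $H$ be a
reduced ample divisor and $Z$ a subvariety of codimension at least two. Let
$T(r)$ be the order function of $f$ with respect to $H$, and $N^{(1)}$ the
counting function without multiplicities. Then for every $\epsilon>0$ and all
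$r$ outside a set of finite measure,
\begin{equation}
T(r)\le N^{(1)}(r,H)+\epsilon T(r),\qquad N^{(1)}(r,Z)\le\epsilon T(r).
\end{equation}
This is due to Yamanoi [16]; see also parts (ii) and (iii) of the Main Theorem
in [17].

\medskip\noindent
{\bf Theorem C.} {\em For a normalised nonsingular pencil with $N\ge1$ the
following conditions are equivalent:
\begin{enumerate}
\item the exponents $q$ do not depend on $x$;
\item $\Ab(D(x))=xV+V_0$ with constant vectors $V,V_0$;
\item every element of\/ \pot\ has the form $G(xV+V_0)$, where $G$ is an Abelian
function on the Jacobian of\/ $\Gamma$;
\item every element of\/ \pot\ extends meromorphically to the whole $x$-plane.
\end{enumerate}
They hold for both families\/ {\rm(8)}. For any other pencil they imply that the
Jacobian is not simple; here condition\/ {\rm4} suffices even without
normalisation.}

\medskip\noindent
{\em Proof.} By (10), the velocity of $\Ab(D(x))$ is $\langle q,\cdot\,\rangle$.
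Suppose that $p\in\T$ annihilates all holomorphic differentials. Then it is the
principal part of a function without moving poles, which is constant by the
Lemma, so $p=0$. Thus 1 and 2 are equivalent.

Since $D(x)$ is alone in its class, $\Ab$ is birational on the Zariski closure
of the trajectory. Every element of $K_D$ therefore has the form
$G(\Ab(D(x)))$ with an Abelian function $G$. By Theorem B, 2 implies 3. Clearly
3 implies 4.

Assume 4. Then $D$ is defined over the field of meromorphic functions on $\C$,
so it extends to a holomorphic map $\C\to\Sym^N\Gamma$. Put $f=\Ab\circ D$.
After a translation, the Zariski closure of $f(\C)$ is an Abelian subvariety
$B$. Each component of $f'$ is an entire function. By (11) it lies in $K_D$, so
it equals $G\circ f$ for a rational function $G$ on $B$.

Suppose that $G$ is not constant. Let $H$ be its reduced polar divisor and $B_0$
the identity component of the stabiliser of $H$. A general coset of $B_0$ misses
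$H$, so $G$ is constant on it. Passing to $B/B_0$, we may assume that the
stabiliser is finite, and then $H$ is ample [18, \S6]. Since $G\circ f$ has no
poles, $f$ meets $H$ only in its intersection $Z$ with the zero divisor of $G$.
This set has codimension at least two, so (14) gives $T(r)\le2\epsilon T(r)$.
That is impossible, because $T(r)\to\infty$. Hence $f'$ is constant, and 4
implies 2.

If $\nu=0$, then $N=g$ and $D$ is nonspecial. Every $p\in\T$ is then the
principal part of a function as in the Lemma. So $\dim\T=1$, and the
normalisation makes $q$ constant. If $\nu>0$ and 4 holds, with or without
normalisation, then $f$ is nonconstant and lies in $\Ab(\Sym^N\Gamma)$, which
has dimension $N<g$. So $B$ is a nonzero proper Abelian subvariety.
\hfill$\square$

\medskip
Let us show that the negative answer already occurs for the third-order pencils
of [1] (genus $g=4$). Take an irreducible smooth curve
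$$
W=\mu^3+Q_1(\lambda)\,\mu+Q_2(\lambda)=0,\qquad \deg Q_1\le4,\quad\deg Q_2\le6,
$$
with three branches $\mu\sim c_i\lambda^2$ at infinity, the $c_i$ being
distinct. For three generic points $P_k$ put $\Pi=\prod(\lambda-\gamma_k)$, and
let $S=b\lambda^2+\cdots$ be the quadratic polynomial with $S(\gamma_k)=\mu_k$.
Then $W(S,\lambda)=\Pi\tilde\Pi$, where
$\tilde\Pi=a\prod(\lambda-\tilde\gamma_k)$ and $a=\prod(b-c_i)\ne0$. Let the
points move according to
\begin{equation}
\gamma_k'=\frac{3\mu_k^2+Q_1(\gamma_k)}{\prod_{j\ne k}(\gamma_k-\gamma_j)},
\qquad k=1,2,3.
\end{equation}
Evaluation at $\lambda=\gamma_k$ shows that $S'=a\Pi-\tilde\Pi$, and that
$\Pi'+3S^2+Q_1=E\,\Pi$ for a polynomial $E$ of degree at most one in $\lambda$.
Differentiating $W(S,\lambda)=\Pi\tilde\Pi$ then gives
$\tilde\Pi'=a(3S^2+Q_1)-E\tilde\Pi$. It follows that the function
$$
\xi=\frac{\tilde\Pi}{\mu-S}=-\frac{\mu^2+S\mu+S^2+Q_1}{\Pi}
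$$
satisfies $\xi'+\xi^2=-E\xi-a(\mu+2S)$. Hence $y=\exp\int\xi\,dx$ solves
$$
\Big(\frac{y''+Ey'}a\Big)'+3Sy'+(2a\Pi-\tilde\Pi)\,y=0,\qquad
-\frac{y''+Ey'}a-2Sy=\mu y .
$$
A gauge brings the first equation to the form (1) with $n=3$. Since
$\xi\sim a\lambda/(c_i-b)$, the exponents are distinct and $\rho_{ij}=1$. The
pencil is therefore nonsingular, with $\nu=1$, and its zeros are the three
points $P_k$.

In the basis $(1,\lambda,\lambda^2,\mu)\,d\lambda/W_\mu$ the velocity of
$\Ab(D)$ is $(0,0,1,b)$. So the pencil is normalised by
$\vartheta(p)=\langle p,\lambda^2d\lambda/W_\mu\rangle$. The formula for $S'$
gives
$$
b'=a\Big(\sum\tilde\gamma_k-\sum\gamma_k\Big).
$$
For generic $S$ the six roots of $W(S,\lambda)$ are distinct, and some partition
of them into two triples has unequal sums. Thus $b'$ does not vanish identically
on $\Sym^3\Gamma$. By Theorem C, {\em on every such curve the generic potential
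of this family is not an Abelian function}, although it is a rational symmetric
function of the zeros.

Abelian potentials with $\nu>0$ do exist on non-simple Jacobians. An example is
$\Psi''=(r(\lambda)+2\wp(x))\Psi$ with a generic cubic polynomial $r$. Here
$g=4$, $N=3$, and the curve $\mu^2=4r^3-g_2r-g_3$ covers an elliptic curve.

The fourth-order family in (8) is the scalar form of the $2\times2$ matrix
Schr\"odinger equation, and it contains nonsingular pencils. To see this, take a
smooth plane quartic and put $\lambda=l_1/l_0$. Here $l_0=0$ is a bitangent with
two distinct points of contact, and $l_1=0$ is a generic line. Let $\Psi$ be the
Baker--Akhiezer function [7] with three generic poles and the singularity
$e^{x\sqrt\lambda}$ at both points of contact. Its three zeros move, because the
curve is not hyperelliptic, and they have distinct projections $\gamma_k$. So no
two branches of $\chi$ coincide. As each exponent belongs to only two sheets,
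the four branches of $\Psi$ are linearly independent. The computation leading to
(7) applies to the equation they satisfy, except that the number of moving zeros
of its Wronskian must be added to $\delta$. Since $N=g$ and $\nu=0$, both
numbers vanish. After multiplication by a function of $x$, $\Psi$ therefore
solves a nonsingular pencil of this family.

The hypotheses on the type and on nonsingularity cannot be dropped. Let
$\lambda=\wp(z)$ and let $\omega$ be a half-period. The two pencils
$$
\Psi''=\big(2\wp(x)+\wp(z)\big)\Psi,\qquad
\Psi''=\big(2\wp(x-\omega)+\wp(z-\omega)\big)\Psi
$$
have the same curve and the same single zero $z=x$, but their poles in $\lambda$
differ. The solitons $\Psi=(\zeta-c\tanh cx)\,e^{\zeta x}$, $\lambda=\zeta^2$,
have $\delta=1$. They share a rational $\Gamma$, a type and a normalisation, yet
one position of the zero does not determine $c$. Beyond the count (7), singular
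curves are not treated here.

Finally, the equation $\Psi''=\lambda u(x)\Psi$, given in [1] as a case without
direct analogues of the DE and trace formulas, is a linear pencil that is not
normalised. When it is nonsingular, Theorems B and C apply to it after the
Liouville transformation $d\tilde x=\sqrt u\,dx$.

\end{document}
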